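\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{LemA}{Lemma A}
\newtheorem*{LemB}{Lemma B}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\addtolength{\parskip}{+1ex}

\title[Hypercontractivity in free products]{Hypercontractivity in free products \\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the square completion method of Junge, Palazuelos, Parcet and Perrin from group algebras to reduced free products of arbitrary tracial von Neumann algebras. We prove that a free product of Markov maps is a contraction $L_2 \to L_3$ if and only if each factor is. This is a free form of the Bonami--Gross tensorization theorem, and it requires no structure on the factors. It follows that logarithmic Sobolev inequalities pass to free products, with a loss of at most $\frac32 \log 2 < 1.04$ in the constant, whatever the number of factors. Hence the free product is hypercontractive for all $1 < p \le q < \infty$. We do not know whether this loss can be removed.
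\end{abstract}

\maketitle

\section*{{\bf Introduction and main results}}

A hypercontractive inequality on a probability space remains true on any power of that space. This is how Bonami \cite{Bo} passed from two points to the discrete cube, and how Gross \cite{Gr} recovered Nelson's Gaussian inequality. The proof is an induction based on Minkowski's integral inequality, and it uses that the variables commute. We look for a substitute when independence is replaced by freeness.

Let $(\M,\tau)$ be a von Neumann algebra with a normal faithful tracial state and put $\|x\|_p^p = \tau |x|^p$. A Markov map is a normal, unital, completely positive and trace preserving map $T: \M \to \M$. Given Markov maps $T_i$ on $(\M_i,\tau_i)$ for $i \in I$, there is a unique Markov map $T = *_i T_i$ on the reduced free product $\M = *_i \M_i$ such that
$$T(a_1 a_2 \cdots a_n) \, = \, T_{i_1}(a_1) \, T_{i_2}(a_2) \cdots T_{i_n}(a_n)$$
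whenever $a_k \in \M_{i_k}$ has trace zero and $i_k \neq i_{k+1}$, see \cite{BD}. The problem is to decide whether $T$ inherits the hypercontractivity of its factors
$$\sup_{i \in I} \|T_i\|_{p \to q} \le 1 \quad \stackrel{?}{\Longrightarrow} \quad \|T\|_{p \to q} \le 1.$$

The known results concern particular factors. Biane \cite{Bi} treated free Gaussians. Junge, Palazuelos, Parcet, Perrin and Ricard \cite{JPPPR} took up the problem for free products and solved it for Ornstein--Uhlenbeck semigroups on Clifford and deformed Gaussian algebras. Both papers rest on a central limit theorem for spin systems. For the Poisson semigroup on free groups, the optimal $L_2 \to L_q$ time was found in \cite{JPPP} for two generators and even $q$, and by Ricard and Xu \cite{RX2} for $q \ge 4$. Recently Xie and Zhang \cite{XZ} settled all exponents for free groups, and obtained further examples from a criterion on third moments. Zhang \cite{Zh} did the same for free orthogonal quantum groups of Kac type, and Yao \cite{Y1,Y2} gave other proofs and extensions to certain crossed products.

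These arguments need more from the factors than their hypercontractivity. The Khintchine inequalities of \cite{RX1} do hold for arbitrary factors, but they lose a constant and cannot detect an optimal time. Even for tensor products of matrix algebras, the corresponding positive results are confined to special maps \cite{DGOYZ,Ki}. To our knowledge, the following is the first lossless permanence theorem for general free products.

\begin{TheoA}
Let $T_i$ be Markov maps on tracial von Neumann algebras $\M_i$, indexed by an arbitrary set $I$. Then
$$\big\| *_{i \in I} T_i \big\|_{2 \to 3} \le 1 \quad \Leftrightarrow \quad \|T_i\|_{2 \to 3} \le 1 \ \mbox{ for all } i \in I.$$
The same equivalence holds for the norms $L_{3/2} \to L_2$.
\end{TheoA}

Now let $T_t = e^{-tL}$ be a symmetric Markov semigroup, that is, a weak-$*$ continuous semigroup of Markov maps which are self-adjoint on $L_2$. Its optimal times are $t_{p,q} = \inf \{ t : \|T_t\|_{p \to q} \le 1 \}$. Set $\E(x) = \|L^{1/2}x\|_2^2 \in [0,\infty]$. The logarithmic Sobolev constant is the least $C \in [0,\infty]$ such that
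$$\Ent(x^2) := \tau \big( x^2 \log x^2 \big) - \|x\|_2^2 \log \|x\|_2^2 \, \le \, C \, \E(x) \quad \mbox{for all} \quad x \in \M_+.$$
By Gross' theorem, recalled in Appendix A, we have $t_{p,q} \le \frac{C}{4} \log \frac{q-1}{p-1}$.

\begin{TheoB}
Let $(T_t^i)_{t \ge 0}$ be symmetric Markov semigroups with optimal times $t^i_{p,q}$ and logarithmic Sobolev constants $C_i$. Their free product satisfies
\begin{itemize}
\item[i)] $t_{p,q} = \sup_i t_{p,q}^i$ for $(p,q) = (2,3)$, $(\frac32,2)$ and $(\frac32,3)$.

\vskip3pt

\item[ii)] $\displaystyle \sup_i C_i \, \le \, C \, \le \, 6 \sup_i t_{2,3}^i \, \le \, \mbox{$\frac32$} \log 2 \, \sup_i C_i$.
\end{itemize}
In particular, given any $1 < p \le q < \infty$,
$$\|T_t x\|_q \le \|x\|_p \quad \mbox{for} \quad t \, \ge \, \Big( \frac32 \log 2 \Big) \, \frac{\sup_i C_i}{4} \, \log \frac{q-1}{p-1}.$$
\end{TheoB}

Thus a free product satisfies a logarithmic Sobolev inequality precisely when its factors do so uniformly, and the constant is determined up to the factor $\frac32 \log 2 \approx 1.0397$. This is not a complete solution of the problem above. Apart from the exponents in Theorems A and B i), we do not prove that the passage to the free product is lossless.

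The method comes from \cite{JPPP}. There, an integer moment of $Tx$ is expanded over the relations of a group, squares are completed, and the result is compared with the same power of $\|x\|_2$. Long words are easy, a few short ones need individual attention, and Gross' argument then gives the other exponents. We apply this scheme to the third moment, whose usefulness was shown in \cite{FI,XZ}. The new difficulty is that the multiplication in the factors is unknown, and that words of length at most one may already give equality. There is then no obvious room for the term which is linear in the longer words. We remove that term by a free version of Bonami's induction step: the whole component of $x$ in one factor is replaced by its $L_2$-norm, see Proposition \ref{quadratic}. What is left is an inequality in three real variables, which can be checked by hand.

\section{{\bf The combinatorial method}}

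In this section $\M = \M_1 * \M_2$ and $T = T_1 * T_2$, where $\|T_i\|_{2 \to 3} \le 1$ for $i=1,2$. We write $T$ also for its restrictions $T_i$. As in \cite{CL} and \cite[Lemma 1.1]{JPPP}, positivity allows us to replace the norm by a polynomial.

\begin{lemma} \label{positive}
Let $T$ be a Markov map and let $\mathcal{A}$ be a weak-$*$ dense unital $*$-subalgebra. If $\tau((Tx)^3) \le \|x\|_2^3$ for all $x = x^* \in \mathcal{A}$, then $\|T\|_{2 \to 3} \le 1$.
\end{lemma}

\begin{proof}
By Kaplansky's theorem, a self-adjoint $x \in \M$ is the $L_2$-limit of a bounded sequence of self-adjoint elements $x_n \in \mathcal{A}$. Then $Tx_n$ is bounded and converges to $Tx$ in $L_2$, hence in $L_3$. This gives $\|Tx\|_3 \le \|x\|_2$ for $x \in \M_+$. For general $x \in \M$, apply $T$ to the positive matrix
$$\begin{pmatrix} |x^*| & x \\ x^* & |x| \end{pmatrix}.$$
We obtain $Tx = (T|x^*|)^{1/2} \, k \, (T|x|)^{1/2}$ with $\|k\|_\infty \le 1$. By H\"older's inequality, $\|Tx\|_3^2 \le \|T|x^*|\|_3 \|T|x|\|_3 \le \|x\|_2^2$.
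\end{proof}

\subsection{Notation}

Put $a^\circ = a - \tau(a)$ and $\M_i^\circ = \{a^\circ : a \in \M_i\}$. A word of length $n$ is a product of $n$ letters taken alternately from $\M_1^\circ$ and $\M_2^\circ$. Let $\W_n^i$ be the span of the words of length $n$ whose first letter is in $\M_i^\circ$. Set $\W_n = \W_n^1 + \W_n^2$ and $\W_0^i = \C$. The spaces $\C$ and $\W_n^i$ $(n \ge 1)$ are mutually orthogonal in $L_2(\M)$, and their sum $\mathcal{A}$ is a weak-$*$ dense $*$-algebra. With respect to $L_2$-norms, $\W_n^i$ is the tensor product of its $n$ spaces of letters, and $T$ acts letter by letter.

\begin{lemma} \label{factor}
For $i = 1,2$ we have
\begin{itemize}
\item[i)] $|\tau(Ta_1 \, Ta_2 \, Ta_3)| \le \|a_1\|_2 \|a_2\|_2 \|a_3\|_2$ for $a_1,a_2,a_3 \in \M_i$.

\vskip2pt

\item[ii)] $\|Ta\|_2^2 \le \frac12 \|a\|_2^2$ for $a \in \M_i^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
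Assertion i) is H\"older's inequality. If $a = a^* \in \M_i^\circ$, compare the terms of order $\varepsilon^2$ in $\tau((1 + \varepsilon Ta)^3) \le (1 + \varepsilon^2 \|a\|_2^2)^{3/2}$. This gives ii) for self-adjoint elements. Since $T$ preserves adjoints, the general case follows by taking real and imaginary parts.
\end{proof}

We will often use the following consequence of ii). Applying $T$ in $m$ prescribed positions of an element of $\W_n^i$ multiplies its $L_2$-norm by at most $2^{-m/2}$.

\subsection{Aim of the method}

Fix $x = x^* \in \mathcal{A}$ and write
$$x = c + \sum_{n \ge 1} (x_n^1 + x_n^2), \qquad x_n^i \in \W_n^i, \qquad \alpha_n = \|x_n^1\|_2, \qquad \beta_n = \|x_n^2\|_2.$$
Exchanging the two factors if necessary, we assume that $\beta_1 \le \alpha_1$. Split $x = a + b + w$, where
$$a = c + x_1^1 \in \M_1, \qquad b = x_1^2 \in \M_2^\circ, \qquad w = \sum_{n \ge 2} (x_n^1 + x_n^2).$$
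These three elements are self-adjoint. Define $\gamma_n^2 = \alpha_n^2 + \beta_n^2$ and
$$s = \|a\|_2, \qquad \sigma = \|b\|_2, \qquad \rho^2 = s^2 + \sigma^2, \qquad u = \gamma_2, \qquad z^2 = \sum_{n \ge 3} \gamma_n^2.$$
Then $\|x\|_2^2 = \rho^2 + u^2 + z^2$. Our ordering of the factors and the identity $(x_2^1)^* = x_2^2$ give
\begin{equation} \label{symmetry}
\sigma \le s \qquad \mbox{and} \qquad \alpha_2^2 = \beta_2^2 = \mbox{$\frac12$} u^2.
\end{equation}
The goal of this section is the estimate
\begin{equation} \label{AIM}
\tau \big( (Tx)^3 \big) \, \le \, \rho^3 + \rho \Big( \frac{10}{7} u^2 + \frac65 z^2 \Big) + \frac34 u^2 z + \frac35 z^3.
\end{equation}

Let $A = Ta$, $B = Tb$ and $W = Tw$. Since $B+W$ is orthogonal to $\M_1$ and $W$ is orthogonal to $\M_2$, we have $\tau(A^2(B+W)) = \tau(B^2W) = 0$. Therefore
\begin{equation} \label{expansion}
\tau \big( (Tx)^3 \big) \, = \, \underbrace{\tau(A^3) + 3 \tau \big( A(B+W)^2 \big) + \tau(B^3) + 3 \tau(BW^2)}_{\mathbf{S}} \, + \, \tau(W^3).
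\end{equation}
We estimate $\mathbf{S}$ in Paragraph \ref{CSI} and $\tau(W^3)$ in Paragraph \ref{CSII}. Together, those two estimates give \eqref{AIM}.

\subsection{Admissible lengths}

We first determine which triples of words contribute to a third moment. The bound in ii) is a form of Haagerup's argument \cite{Ha} in which one letter of each word is left untouched.

\begin{lemma} \label{admissible}
Let $n_1,n_2,n_3 \ge 1$ and $\Lambda = \tau(T\xi_1 \, T\xi_2 \, T\xi_3)$.
\begin{itemize}
\item[i)] Assume that $n_1+n_2+n_3$ is even and $\xi_m \in \W_{n_m}$. Then $\Lambda = 0$ unless the largest length $n$ is the sum of the other two. In that case
$$|\Lambda| \, \le \, 2^{-n} \|\xi_1\|_2 \|\xi_2\|_2 \|\xi_3\|_2.$$

\item[ii)] Assume that $n_1+n_2+n_3$ is odd and $\xi_m \in \W_{n_m}^{i_m}$. Then $\Lambda = 0$ unless
$$(n_1,n_2,n_3) = (j+k+1, \ k+l+1, \ l+j+1)$$
for some $j,k,l \ge 0$, and the positions $j+1$ of $\xi_1$, $k+1$ of $\xi_2$ and $l+1$ of $\xi_3$ belong to the same factor. In that case
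$$|\Lambda| \, \le \, 2^{-(j+k+l)} \|\xi_1\|_2 \|\xi_2\|_2 \|\xi_3\|_2.$$
\end{itemize}
\end{lemma}

\begin{proof}
Consider two words $v = v_1 \cdots v_m$ and $v' = v_1' \cdots v_n'$. If $v_m$ and $v_1'$ lie in different factors, then $vv'$ is a word of length $m+n$. Otherwise we write $v_m v_1' = (v_m v_1')^\circ + \tau(v_m v_1')$. As there are only two factors, $v_{m-1}$ and $v_2'$ again lie in the same one, and we may iterate. This gives
\begin{equation} \label{product}
vv' \, = \sum_{0 \le k < \min(m,n)} \Big( \prod_{r=1}^k \tau(v_{m+1-r} v_r') \Big) \, v_1 \cdots v_{m-k-1} (v_{m-k} v_{k+1}')^\circ v_{k+2}' \cdots v_n' \ + \ v''
\end{equation}
with $v'' \in \W_{|m-n|}$. The $k$-th term of the sum has length $m+n-2k-1$. Pairing with a third word proves the vanishing statements in i) and ii).

For the bound in i), we may assume by cyclicity that $n = n_3$. The component of $T\xi_1 T\xi_2$ in $\W_n$ consists of concatenations, so its $L_2$-norm is at most $\|T\xi_1\|_2 \|T\xi_2\|_2$. Hence $|\Lambda| \le \prod_m \|T\xi_m\|_2 \le 2^{-n} \prod_m \|\xi_m\|_2$.

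For the bound in ii), let $\M_i$ be the common factor and let $i'$ be the other index. Choose finite orthonormal families $(e_\mu)$ in $\W_j^{i'}$, $(f_\nu)$ in $\W_k^{i'}$ and $(g_\pi)$ in $\W_l^{i'}$ so that
$$T\xi_1 = \sum_{\mu,\nu} e_\mu^* \, T(p_{\mu \nu}) f_\nu, \qquad T\xi_2 = \sum_{\nu,\pi} f_\nu^* \, T(q_{\nu \pi}) g_\pi, \qquad T\xi_3 = \sum_{\pi,\mu} g_\pi^* \, T(r_{\pi \mu}) e_\mu.$$
Here $p_{\mu\nu} \in \M_i^\circ$ are the coefficients of the element obtained by applying $T$ to all positions of $\xi_1$ except position $j+1$. Thus $\sum_{\mu,\nu} \|p_{\mu\nu}\|_2^2 \le 2^{-(j+k)} \|\xi_1\|_2^2$. The coefficients $q_{\nu\pi}$ and $r_{\pi\mu}$ are defined and bounded in the same way. By \eqref{product} and Lemma \ref{factor} i),
$$|\Lambda| \, = \, \Big| \sum_{\mu,\nu,\pi} \tau \big( Tp_{\mu\nu} \, Tq_{\nu\pi} \, Tr_{\pi\mu} \big) \Big| \, \le \, \sum_{\mu,\nu,\pi} \|p_{\mu\nu}\|_2 \|q_{\nu\pi}\|_2 \|r_{\pi\mu}\|_2.$$
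The last sum is the trace of a product of three scalar matrices. It is at most the product of their Hilbert--Schmidt norms, which gives the assertion.
\end{proof}

\subsection{Completing squares I} \label{CSI}

The sum $\mathbf{S}$ contains the term $3\tau((AB+BA)W)$, which is linear in $w$. We do not estimate it separately. Instead, we keep it inside the quadratic form $\tau(A(B+W)^2)$.

\begin{proposition} \label{quadratic}
We have $\displaystyle \mathbf{S} \, \le \, \rho^3 + \rho \Big( \frac{10}{7} u^2 + \frac65 z^2 \Big)$.
\end{proposition}

\begin{proof}
Let $\ell(y)$ denote left multiplication by $y$. By Lemma \ref{factor} i),
\begin{equation} \label{form}
\big\| T_i^* \, \ell(Ty) \, T_i : L_2(\M_i) \to L_2(\M_i) \big\| \, \le \, \|y\|_2 \qquad \mbox{for} \quad y \in \M_i.
\end{equation}

\noindent {\bf The terms containing $A$.} Use the orthogonal decomposition
$$\mathcal{A} \, = \, \bigoplus_{n \ge 0} \M_1 \otimes \W_n^2.$$
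Each summand is invariant under $T$ and under $\ell(A)$, and $\ell(A)$ acts on the first leg only. The component of $b+w$ vanishes for $n=0$ and equals $x_n^2 + x_{n+1}^1$ for $n \ge 1$. Applying \eqref{form} on the first leg, we find
\begin{eqnarray*}
\tau \big( A(B+W)^2 \big) & \le & s \sum_{n \ge 1} \big\| (\mathrm{id} \otimes T)(x_n^2 + x_{n+1}^1) \big\|_2^2 \\
& \le & s \|B\|_2^2 + s \sum_{n \ge 2} 2^{-n} \big( 2\alpha_n^2 + \beta_n^2 \big).
\end{eqnarray*}
Notice that the norm of $B$ has been kept exactly. Since $\tau(A^3) \le s^3$ and $\tau(B) = 0$, the hypothesis on $T_2$ applied to $s + b$ gives
$$\tau(A^3) + 3 s \|B\|_2^2 + \tau(B^3) \, \le \, \tau \big( (s+B)^3 \big) \, \le \, \|s+b\|_2^3 \, = \, \rho^3.$$

\noindent {\bf The term $\tau(BW^2)$.} Now use $\mathcal{A} = \bigoplus_{n \ge 0} \M_2 \otimes \W_n^1$. The component of $w$ vanishes for $n=0$, equals $x_2^2$ for $n=1$, and equals $x_n^1 + x_{n+1}^2$ for $n \ge 2$. In the $n$-th summand there are three contributions:
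\begin{itemize}
\item[$\bullet$] $\langle Tx_n^1, B \, Tx_n^1 \rangle = 0$, because $\tau(B) = 0$.

\vskip2pt

\item[$\bullet$] $\langle Tx_{n+1}^2, B \, Tx_{n+1}^2 \rangle \le 2^{-n} \sigma \beta_{n+1}^2$, by \eqref{form}.

\vskip2pt

\item[$\bullet$] $2 |\langle Tx_{n+1}^2, B \, Tx_n^1 \rangle| \le 2 \|Tx_{n+1}^2\|_2 \|B\|_2 \|Tx_n^1\|_2 \le 2^{-n} \sigma \alpha_n \beta_{n+1}$.
\end{itemize}
Only the second one is present for $n=1$. Adding these to the previous estimates,
$$\mathbf{S} \, \le \, \rho^3 + 3 \sum_{n \ge 2} 2^{-n} \Big[ 2s \, \alpha_n^2 + (s+2\sigma) \beta_n^2 + \sigma \alpha_n \beta_{n+1} \Big].$$

\noindent {\bf The coefficients.} We complete squares in one way for $n=2$ and in another way for $n \ge 3$:
$$\mbox{$\frac34$} \alpha_2 \beta_3 \le \mbox{$\frac14$} \alpha_2^2 + \mbox{$\frac{9}{16}$} \beta_3^2, \qquad 3 \cdot 2^{-n} \alpha_n \beta_{n+1} \le \mbox{$\frac{3}{16}$} \big( \alpha_n^2 + \beta_{n+1}^2 \big).$$
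The resulting coefficients are at most
$$\begin{array}{c|c|c|c|c}
\alpha_2^2 & \beta_2^2 & \beta_3^2 & \alpha_n^2 \ (n \ge 3) & \beta_n^2 \ (n \ge 4) \\ [2pt] \hline
\rule{0pt}{12pt} \frac32 s + \frac14 \sigma & \frac34 s + \frac32 \sigma & \frac38 s + \frac{21}{16} \sigma & \frac34 s + \frac{3}{16} \sigma & \frac{3}{16} s + \frac{9}{16} \sigma
\end{array}$$
By \eqref{symmetry}, the first two columns contribute
$$\Big( \frac98 s + \frac78 \sigma \Big) u^2 \, \le \, \frac{\sqrt{130}}{8} \, \rho u^2 \, \le \, \frac{10}{7} \, \rho u^2.$$
Since $\sigma \le s$, the third coefficient is at most $\frac{27}{32}(s+\sigma) \le \frac{27 \sqrt{2}}{32} \rho \le \frac65 \rho$. The last two are at most $\rho$. This proves the proposition.
\end{proof}

\subsection{Completing squares II} \label{CSII}

It remains to treat the triples made of three words of length at least two. There is more room here, and a uniform estimate is enough.

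\begin{proposition} \label{cubic}
We have $\displaystyle |\tau(W^3)| \, \le \, \frac34 u^2 z + \frac35 z^3$.
\end{proposition}

\begin{proof}
Write $\tau(W^3) = \mathbf{R}_{\mathrm{even}} + \mathbf{R}_{\mathrm{odd}}$ according to the parity of the sum of the three lengths. By Lemma \ref{admissible} i) and the Cauchy--Schwarz inequality,
\begin{eqnarray*}
|\mathbf{R}_{\mathrm{even}}| & \le & 3 \sum_{k,l \ge 2} 2^{-(k+l)} \gamma_k \gamma_l \gamma_{k+l} \\
& \le & 3 \Big( \sum_{k \ge 2} 2^{-k} \gamma_k^2 \Big) \Big( \sum_{n \ge 4} (n-3) 2^{-n} \gamma_n^2 \Big)^{\frac12} \ \le \ 3 \Big( \frac{u^2}{4} + \frac{z^2}{8} \Big) \frac{z}{4}.
\end{eqnarray*}
In the last step we used that $(n-3)2^{-n} \le \frac{1}{16}$.

For the odd part, let $w_{jk}^i$ be the component of $w$ of length $j+k+1$ whose position $j+1$ belongs to $\M_i$. Define scalar matrices $Z_1$ and $Z_2$ by
$$Z_i(j,k) \, = \, 2^{-(j+k)/2} \|w_{jk}^i\|_2 \qquad (j,k \ge 0).$$
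They are symmetric because $w = w^*$, and $Z_i(0,0) = 0$. Let $R_i = (Z_i(0,k))_{k \ge 1}$ and $V_i = (Z_i(j,k))_{j,k \ge 1}$, with Euclidean and Hilbert--Schmidt norms denoted by $|\cdot|$. Lemma \ref{admissible} ii) gives
$$|\mathbf{R}_{\mathrm{odd}}| \, \le \, \sum_{i=1}^2 \tr (Z_i^3) \, = \, \sum_{i=1}^2 \Big( 3 \langle R_i, V_i R_i \rangle + \tr (V_i^3) \Big) \, \le \, \sum_{i=1}^2 \Big( 3 |R_i|^2 |V_i| + |V_i|^3 \Big).$$
Put $z_1^2 = \sum_{n \ge 3} \alpha_n^2$ and $z_2^2 = \sum_{n \ge 3} \beta_n^2$, so that $z_1^2 + z_2^2 = z^2$. We have $|R_1|^2 = \sum_{n \ge 2} 2^{1-n} \alpha_n^2$, and the same formula with $\beta_n$ gives $|R_2|^2$. Using \eqref{symmetry}, we get
$$|R_i|^2 \le \frac{u^2 + z_i^2}{4} \qquad \mbox{and} \qquad |V_1|^2 + |V_2|^2 = \sum_{n \ge 3} (n-2) 2^{1-n} \gamma_n^2 \le \frac{z^2}{4}.$$
In particular $|V_i| \le z/2$, $|V_1| + |V_2| \le z/\sqrt{2}$ and $|V_1|^3 + |V_2|^3 \le z^3/8$. Hence
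$$|\mathbf{R}_{\mathrm{odd}}| \, \le \, \frac{3}{4\sqrt{2}} u^2 z + \frac38 z^3 + \frac18 z^3.$$
The assertion follows from $\frac{3}{16} + \frac{3}{4 \sqrt{2}} < \frac34$ and $\frac{3}{32} + \frac12 < \frac35$.
\end{proof}

\section{{\bf Optimal time estimates}}

We now deduce Theorems A and B. The extrapolation argument and the remaining numerical inequality are in the Appendix.

\subsection{Proof of Theorem A}

Each $T_i$ is a restriction of $T$, so the condition on the factors is necessary. Assume conversely that $\|T_i\|_{2 \to 3} \le 1$ for all $i$. For two factors, \eqref{expansion} and Propositions \ref{quadratic} and \ref{cubic} give \eqref{AIM}. By Lemma B,
$$\tau \big( (Tx)^3 \big) \, \le \, (\rho^2 + u^2 + z^2)^{\frac32} \, = \, \|x\|_2^3$$
for every self-adjoint $x \in \mathcal{A}$. Lemma \ref{positive} then shows that $\|T_1 * T_2\|_{2 \to 3} \le 1$.

Nothing was assumed about the two factors beyond this same inequality. Since $T_1 * \cdots * T_n = (T_1 * \cdots * T_{n-1}) * T_n$, the result follows by induction for finite $I$. For general $I$, each element of the algebraic free product involves only finitely many factors, and we apply Lemma \ref{positive} once more. Finally, the $L_2$-adjoint of a Markov map is a Markov map, and the adjoint of $*_i T_i$ is $*_i T_i^*$. The statement for $L_{3/2} \to L_2$ follows by duality. \hfill $\square$

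\subsection{Proof of Theorem B}

The maps $T_t = *_i T_t^i$ form a symmetric Markov semigroup, as one checks on words. For any such semigroup, the set of times with $\|T_t\|_{2 \to 3} \le 1$ is empty or a closed half-line. Indeed, $T_t$ is a contraction on $L_3$, and $t \mapsto T_t x$ is continuous in $L_3$ for $x \in \M$. Theorem A therefore gives $t_{2,3} = \sup_i t_{2,3}^i$. By symmetry,
$$\|T_t\|_{\frac32 \to 2} = \|T_t\|_{2 \to 3} \qquad \mbox{and} \qquad \|T_{2t}\|_{\frac32 \to 3} = \|T_t\|_{2 \to 3}^2,$$
and the same identities hold in each factor. This proves i).

The inequality $C_i \le C$ follows by restriction to $\M_i$. By Lemma A and part i), $C \le 6 t_{2,3} = 6 \sup_i t_{2,3}^i$. Gross' theorem in the $i$-th factor gives $t_{2,3}^i \le \frac14 C_i \log 2$, which completes ii). The last assertion is Gross' theorem in the free product. \hfill $\square$

\subsection{Examples}

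\subsubsection{Discrete groups}

Let $\psi_i$ be a conditionally negative length on a group $\mathrm{G}_i$. On $\mathrm{G} = *_i \mathrm{G}_i$, set $\psi(g_1 \cdots g_n) = \sum_k \psi_{i_k}(g_k)$ for reduced words. The semigroup $\lambda(g) \mapsto e^{-t\psi(g)} \lambda(g)$ on the group von Neumann algebra of $\mathrm{G}$ is the free product of the corresponding semigroups, so Theorem B applies. In contrast with \cite{JPPP}, the balls of $\psi$ may be infinite and the groups may have short loops.

\subsubsection{Finite-dimensional algebras}

Let $\M_i \neq \C$ be finite-dimensional and let $T_t^i x = e^{-t} x + (1-e^{-t}) \tau(x)$. The free product multiplies a word of length $n$ by $e^{-tn}$. Let $\alpha$ be the infimum of the traces of the nonzero projections in all the factors, and assume that $\alpha > 0$. Then
$$t_{2,3} \, = \, \frac12 \log \Big[ \Big( \frac{1-\alpha}{\alpha} \Big)^{\frac13} + \Big( \frac{\alpha}{1-\alpha} \Big)^{\frac13} \Big].$$
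Indeed, this is the optimal time on a finite probability space whose smallest atom has mass $\alpha$, by Oleszkiewicz \cite{Ol} and Wolff \cite{Wo}. A positive element of $\M_i$ lies in a maximal abelian subalgebra, which $T_t^i$ leaves invariant. So the formula holds in each factor, and Theorem B i) applies. For a free product of copies of $M_d(\C)$ we have $\alpha = 1/d$.

\subsubsection{Mixed factors}

Suppose that each factor has spectral gap $1$ and $C_i = 2$. This covers the Ornstein--Uhlenbeck semigroups of \cite{Bi,CL,Gr} and the semigroups of \cite{XZ,Zh}, suitably normalized. Any free product of these, in any combination, satisfies $t_{2,3} = \frac12 \log 2$ and $2 \le C \le 3 \log 2$. The lower bound for $t_{2,3}$ is Lemma \ref{factor} ii).

\subsection{Comments}

\subsubsection{On the extremal elements}

Let $T = T_1 * T_2$ be as in Section 1. If $x \in \M_+$ satisfies $\|Tx\|_3 = \|x\|_2$, then $x$ belongs to $\M_1$ or to $\M_2$. To see this, note that \eqref{AIM} extends to $x$ by density. The strict inequality in Lemma B forces $w = 0$. Then
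$$\tau \big( (Tx)^3 \big) = \tau(A^3) + \tau \big( (c+B)^3 \big) - c^3 \le (c^2 + \alpha_1^2)^{\frac32} + (c^2 + \beta_1^2)^{\frac32} - c^3.$$
By strict convexity, this is smaller than $\|x\|_2^3$ unless $\alpha_1 \beta_1 = 0$. In a tensor product the situation is different, since products of extremal functions are again extremal.

\subsubsection{On the other exponents}

The exponent $3$ enters in two places. The third moment of three words involves at most one triple product inside a factor, by Lemma \ref{admissible}. Also, $A$ occurs only once in the mixed terms of \eqref{expansion}, which is what allows us to use \eqref{form}. Neither fact holds for higher moments. For the classical Ornstein--Uhlenbeck semigroup, $6t_{2,3}/C$ equals $\frac32 \log 2$. So the constant in Theorem B ii) cannot be lowered by improving Lemma A, and a proof of $C = \sup_i C_i$ would need a further idea.

\section*{{\bf Appendix}}

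\subsection*{A. Logarithmic Sobolev inequalities}

We use the following form of Gross' theorem \cite{Gr}. Its noncommutative version is due to Olkiewicz and Zegarlinski \cite{OZ}, see also \cite[Appendix A]{JPPP}. \emph{If a symmetric Markov semigroup on a tracial von Neumann algebra has logarithmic Sobolev constant $C$, then $\|T_t\|_{p \to q} \le 1$ for $1 < p \le q < \infty$ and $t \ge \frac{C}{4} \log \frac{q-1}{p-1}$.} The converse below is the interpolation argument of \cite[Appendix A]{JPPP}, with $L_3$ in place of $L_4$.

\begin{LemA}
If $\|T_{t_0}\|_{2 \to 3} \le 1$, then $C \le 6 t_0$.
\end{LemA}

\begin{proof}
The analytic family $e^{-\zeta t_0 L}$ is unitary on $L_2$ when $\mathrm{Re} \, \zeta = 0$. By duality, it is contractive $L_{3/2} \to L_2$ when $\mathrm{Re} \, \zeta = 1$. Stein interpolation gives
$$\|T_{\theta t_0} x\|_2 \le \|x\|_{p(\theta)} \qquad \mbox{for} \qquad \frac{1}{p(\theta)} = \frac12 + \frac{\theta}{6}, \quad 0 \le \theta \le 1.$$
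Take $x \in \M_+$ with $\|x\|_2 = 1$ and $\E(x) < \infty$. The spectral theorem gives $\|T_{\theta t_0} x\|_2^2 \ge 1 - 2 \theta t_0 \E(x)$. On the other hand, $\|x\|_{p(\theta)}^2 = 1 - \frac{\theta}{3} \Ent(x^2) + o(\theta)$. Letting $\theta \to 0$, we get $\Ent(x^2) \le 6 t_0 \E(x)$.
\end{proof}

\subsection*{B. Technical inequalities}

\begin{LemB}
If $\rho, u, z \ge 0$ and $(u,z) \neq (0,0)$, then
$$\rho^3 + \rho \Big( \frac{10}{7} u^2 + \frac65 z^2 \Big) + \frac34 u^2 z + \frac35 z^3 \, < \, (\rho^2 + u^2 + z^2)^{\frac32}.$$
\end{LemB}

\begin{proof}
By homogeneity we may assume that $u^2 + z^2 = 1$. The function $h(\rho) = (\rho^2+1)^{3/2} - \rho^3$ is convex, since
$$h''(\rho) \, = \, \frac{3 \big( \sqrt{\rho^2+1} - \rho \big)^2}{\sqrt{\rho^2+1}}.$$
Given $0 \le \lambda < 1$, its tangent line at $\rho = \lambda / (2\sqrt{1-\lambda})$ yields
$$h(\rho) \, \ge \, \frac32 \lambda \rho + \sqrt{1-\lambda} \, \Big( 1 + \frac{\lambda}{2} \Big).$$
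Choose $\lambda = \frac{20}{21} u^2 + \frac45 z^2$, so that $\frac32 \lambda = \frac{10}{7} u^2 + \frac65 z^2$. It remains to show that
$$z^2 \Big( \frac34 u^2 + \frac35 z^2 \Big)^2 \, < \, (1-\lambda) \Big( 1 + \frac{\lambda}{2} \Big)^2.$$
By convexity of the square, the left-hand side is at most $z^2 (\frac{9}{16} u^2 + \frac{9}{25} z^2)$. Since $\lambda \ge \frac45$, the right-hand side is at least
$$\frac{49}{25} \Big( \frac{u^2}{21} + \frac{z^2}{5} \Big) \, = \, \Big( \frac{7}{75} u^2 + \frac{49}{125} z^2 \Big) (u^2 + z^2).$$
The difference between these two bounds equals
$$\frac{7}{75} u^4 - \frac{463}{6000} u^2 z^2 + \frac{4}{125} z^4 \, \ge \, \frac{9u^4 - 8u^2z^2 + 3z^4}{100}.$$
The last expression is positive because $8^2 < 4 \cdot 9 \cdot 3$.
\end{proof}

\end{document}
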